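\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\title[The Kodaira--Spencer problem in dimension at least six]{$\delbar$-Harmonic forms and the Kodaira--Spencer problem in dimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodaira and Spencer asked whether the dimensions $h^{p,q}_{\delbar}$ of the spaces of $\delbar$-harmonic forms on a compact almost-complex manifold are independent of the Hermitian metric. We prove that, in every real dimension $2n\geq6$, every complex structure is a limit of non-integrable structures for which the answer is positive: for all metrics, $h^{p,q}_{\delbar}=0$ unless $(p,q)=(0,0)$ or $(n,n)$. Such structures exist in every homotopy class. They are generic in dimensions $10,14,18,\dots$, and on $6$-manifolds with $3c_1\neq0$. For $n\geq4$ we show that the operator $\delbar$ of a generic structure is injective on local forms of bidegree $(p,q)\neq(0,0)$ exactly when $q<n/2$. Finally, every compact symplectic manifold of dimension at least six has an almost-K\"ahler structure with the Hodge numbers of projective space.
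\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact connected almost-complex manifold of real dimension $2n$. Each Hermitian metric determines an elliptic operator
$$
\Delta_{\delbar}=\delbar\,\delbar^*+\delbar^*\delbar
$$
on $(p,q)$-forms, and the dimension of its kernel is the \emph{Hodge number} $h^{p,q}_{\delbar}$. On a complex manifold these numbers are computed by Dolbeault cohomology, so the metric plays no role. Problem 20 in Hirzebruch's list \cite{Hi}, due to Kodaira and Spencer, begins with the following question.

\smallskip\noindent
{\bf Question I} {\em Are the numbers $h^{p,q}_{\delbar}$ of an almost-complex manifold independent of the Hermitian metric?}
\smallskip

This is so for $q=0$ and $q=n$, see \cite{CZ}. Holt and Zhang \cite{HZ1,HZ2} found structures on the Kodaira--Thurston manifold for which $h^{0,1}_{\delbar}$ varies with the metric. Tardini and Tomassini \cite{TT} did the same for $h^{1,1}_{\delbar}$. They proved that $h^{1,1}_{\delbar}\geq b_-$ in dimension $4$, with equality for strictly locally conformally K\"ahler metrics, whereas the almost-K\"ahler value is $b_-+1$ \cite{HZ1}. This line of work was continued in \cite{Ho,PT}. In higher dimension, attention has gone mostly to almost-K\"ahler metrics, see e.g.\ \cite{CTT,CW} and the survey \cite{Z}.

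The examples just mentioned are very special, and they leave open the following.

\smallskip\noindent
{\bf Question II} {\em Does independence of the metric force integrability? What is the answer to Question I for a generic $J$? Are there topological lower bounds for the Hodge numbers in higher dimension?}
\smallskip

We address these questions for $n\geq3$. One always has $h^{0,0}_{\delbar}=h^{n,n}_{\delbar}=1$. We call $J$ \emph{Hodge-trivial} if all the other Hodge numbers vanish \emph{for every Hermitian metric}. For such a structure Question I has a positive answer in all bidegrees.

\begin{main}\label{A}
Let $X$ be a compact connected manifold of dimension $2n\geq6$. Every homotopy class of almost-complex structures on $X$ contains non-integrable Hodge-trivial structures. Every complex structure on $X$ is a $C^\infty$-limit of non-integrable Hodge-trivial structures that agree with it outside a given ball.
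\end{main}

So metric independence does not characterize integrability in any dimension $2n\geq6$. Moreover, nothing like the bound $h^{1,1}_{\delbar}\geq b_-$ survives, even if the metric is chosen to suit $J$.

Next we consider generic structures. Let $\mathcal J$ be the space of almost-complex structures on $X$ with the $C^\infty$ topology, and let $\bar\mu\colon\Lambda^{1,0}\to\Lambda^{0,2}$ be the component of $d$ given by the Nijenhuis tensor. In dimension $6$, we call $J$ \emph{definite} if $\xi^{0,1}\wedge\bar\mu\xi^{1,0}\neq0$ for every non-zero real covector $\xi$. Nearly K\"ahler structures such as the one on $S^6$ are definite (cf.\ \cite{Br}). If $J$ is definite, then $\bar\mu$ is an isomorphism, and hence $3c_1=0$.

\begin{main}\label{B}
Let $X$ be a compact connected almost-complex manifold of dimension $2n$.
\begin{enumerate}
\item Let $n\geq4$. For $J$ in a residual subset of $\mathcal J$, every smooth $\delbar$-closed form of bidegree $(p,q)\neq(0,0)$ with $q<n/2$, defined on any open set, is zero. Hence $h^{p,q}_{\delbar}=0$ for every Hermitian metric whenever $q\neq n/2$ and $(p,q)\neq(0,0),(n,n)$. In particular, $J$ is Hodge-trivial if $n$ is odd.
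\item Let $n=3$. The Hodge-trivial structures are residual in the closed set of structures that are not definite. In particular they are residual in every homotopy class with $3c_1\neq0$.
\end{enumerate}
\end{main}

The range $q<n/2$ is optimal (Remark \ref{sharp}). For $q=(n-1)/2$ the system $\delbar\alpha=0$ has as many equations as unknowns. The absence of solutions is then a phenomenon of the kind discovered by Lewy and Nirenberg.

Our last result concerns the classes of metrics studied in \cite{TT}.

\begin{main}\label{C}
Let $X$ be compact and connected, of dimension $2n\geq6$, and let $\omega$ be a non-degenerate $2$-form with $d\omega=\theta\wedge\omega$, $d\theta=0$. There is an $\omega$-compatible $J$ such that, for every Hermitian metric,
$$
h^{p,q}_{\delbar}=0\quad(p\neq q),\qquad h^{p,p}_{\delbar}\leq1 .
$$
For the metric $\omega$ itself and $0<p<n$, one has $h^{p,p}_{\delbar}=1$ if $\theta=0$, and $h^{p,p}_{\delbar}=0$ if $\theta$ is not exact.
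\end{main}

Theorems \ref{A} and \ref{C} are proved in Section \ref{point}. We alter $J$ in a sequence of balls converging to a point, so as to control the Taylor series of $\delbar$-closed forms there, and we conclude by unique continuation. Perturbing an operator on a shrinking sequence of sets is an idea of Nirenberg \cite{N}. Theorem \ref{B} is proved in Section \ref{generic}. We use a Baire argument, in the spirit of Jacobowitz and Tr\`eves \cite{JT}, and wave packets modelled on those of H\"ormander \cite{Hor}. Section \ref{examples} contains examples. We do not determine the generic behaviour in two cases: the row $q=n/2$ for even $n$, and definite structures in dimension $6$.

\section{Preliminaries}

On an almost-complex manifold we write $d=\mu+\del+\delbar+\bar\mu$. The operators $\mu,\bar\mu$ have bidegrees $(2,-1)$, $(-1,2)$ and are linear over functions. From $d^2=0$ we get
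\begin{equation}\label{d2}
\delbar^2=-\bar\mu\del-\del\bar\mu,\qquad \del^2=-\mu\delbar-\delbar\mu .
\end{equation}
Let $\bar*$ be the conjugate-linear Hodge star of a Hermitian metric. On a compact manifold, $\alpha$ is $\delbar$-harmonic if and only if $\delbar\alpha=0$ and $\delbar\,\bar*\alpha=0$. This gives Serre duality, $h^{p,q}_{\delbar}=h^{n-p,n-q}_{\delbar}$ (see \cite{CZ}).

We call a form \emph{flat} at a point if it vanishes there to infinite order. The principal symbol of $\Delta_{\delbar}$ is a positive scalar. Hence the strong unique continuation theorem \cite{Ar,Ka} applies:

\smallskip\noindent
(UC) {\em On a connected almost-Hermitian manifold, a solution of $\Delta_{\delbar}\alpha=0$ which is flat at one point is zero.}
\smallskip

The structures $J'$ near $J$ correspond to small bundle maps $\tau\colon\Lambda^{1,0}\to\Lambda^{0,1}$. Namely, $\Lambda^{p,q}_{J'}=\rho\,\Lambda^{p,q}_J$, where $\rho$ is the algebra automorphism induced by $1+\tau+\bar\tau$. We extend $\tau$ and $\bar\tau$ to all forms as derivations, so that $\rho=1+\tau+\bar\tau+O(|\tau|^2)$.

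Take coordinates $z$ centred at $x$, with the $dz_j$ of type $(1,0)$ at $x$, and let $h=1$ or $h=z_l$. Suppose that $\tau(dz_j)$ has leading term $h\sum c^j_{ab}\bar z_a\,d\bar z_b$. Then $\bar\mu(dz_j)$ changes by a form with leading term
\begin{equation}\label{change}
h\sum c^j_{ab}\,d\bar z_a\wedge d\bar z_b .
\end{equation}
In particular, any small change of $\bar\mu_x$ is realized by a small change of $J$.

We shall also use the Lefschetz decomposition. If $\dim W=2r$ and $\nu\in\Lambda^2W$ is non-degenerate, then $\nu\wedge\colon\Lambda^jW\to\Lambda^{j+2}W$ is injective for $j\leq r-1$ and surjective for $j\geq r-1$. Its kernel in $\Lambda^rW$ is a complement of $\nu\wedge\Lambda^{r-2}W$. This kernel is spanned by the lines $\Lambda^r\ell$, where $\ell\subset W$ is a Lagrangian subspace.

\section{$\delbar$-closed forms near a point}\label{point}

From now on $n\geq3$. On $\C^n$ let $J_0$ be the standard structure, $\omega_0=\frac i2\sum dz_j\wedge d\bar z_j$, and let $\iota_j$ be contraction with $\del/\del z_j$. Given functions $u_1,u_2$ with $|u_j|<1$, let $J[u_1,u_2]$ be the structure with $(1,0)$-coframe
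$$
\varphi^1=dz_1+u_1d\bar z_1,\qquad \varphi^2=dz_2+u_2d\bar z_2,\qquad \varphi^j=dz_j\quad(j\geq3).
$$
It is compatible with $\omega_0$, since $\varphi^j\wedge\bar\varphi^j$ is a positive multiple of $dz_j\wedge d\bar z_j$. We abbreviate $\varphi^{12}=\varphi^1\wedge\varphi^2$, and so on. The next lemma introduces finitely many \emph{models}.

\begin{lemma}\label{models}
Let $\varepsilon>0$, and let $\alpha$ be a $\delbar$-closed $(p,q)$-form for $J[u_1,u_2]$ near $0$.
\begin{enumerate}
\item[(a)] If $(u_1,u_2)=(\varepsilon z_l\bar z_2,0)$ with $1\leq l\leq n$, then $dz_l\wedge d\bar z_2\wedge d\bar z_1\wedge\iota_1\alpha=0$ at $0$.
\item[(b)] If $(u_1,u_2)=(\varepsilon z_3\bar z_2,\varepsilon\bar z_1^2)$ and $(p,q)=(0,1)$, then $\alpha(\del/\del\bar z_1)=0$ at $0$.
\item[(c)] If $(u_1,u_2)=(\varepsilon\bar z_2,0)$, then $d\bar z_2\wedge d\bar z_1\wedge\del\alpha/\del z_1=0$ at $0$.
\end{enumerate}
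\end{lemma}

\begin{proof}
(a) Here $\bar\mu=\varepsilon z_l\,d\bar z_2\wedge d\bar z_1\wedge\iota_1+O(|z|^2)$. Since $\bar\mu$ vanishes at $0$, \eqref{d2} gives $\del(\bar\mu\alpha)=0$ at $0$. This is the assertion.

(b) Here $d\varphi^j=0$ at $0$ for all $j$, and
$$
\bar\mu\varphi^1=-\varepsilon z_3\,\bar\varphi^{12}+O(|z|^3),\qquad
\bar\mu\varphi^2=2\varepsilon\bar z_1\,\bar\varphi^{12}+O(|z|^3).
$$
Write $\alpha=\sum a_j\bar\varphi^j$ and $\del\alpha=\sum b_{jk}\varphi^j\wedge\bar\varphi^k$. By \eqref{d2} we have $\bar\mu\del\alpha=0$. The coefficient of $\bar\varphi^{123}$ gives
$$
-z_3b_{13}+2\bar z_1b_{23}=O(|z|^3).
$$
Hence $b_{13}=2c\bar z_1+O(|z|^2)$ and $b_{23}=cz_3+O(|z|^2)$ for a constant $c$. So the coefficient of $dz_1\wedge dz_2\wedge d\bar z_3$ in $\del^2\alpha$ at $0$, which is $\del b_{23}/\del z_1-\del b_{13}/\del z_2$, vanishes. On the other hand, $\del^2\alpha=-\delbar\mu\alpha$ and
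$$
\mu\alpha=\varepsilon(-a_1\bar z_3+2a_2z_1)\,\varphi^{12}+O(|z|^3).
$$
Thus the same coefficient equals $\varepsilon a_1(0)$.

(c) Here $\delbar\varphi^1=-\varepsilon^2z_2(1-\varepsilon^2|z_2|^2)^{-1}\,\bar\varphi^2\wedge\varphi^1$, and $\delbar$ kills the other $\varphi^j$ and all the $\bar\varphi^j$. So at $0$ the derivation $\delbar^2$ kills the coframe. On a function $h$ it gives $-\varepsilon(\del h/\del z_1)\,d\bar z_2\wedge d\bar z_1$ at $0$. The coframe does not depend on $z_1$, so the assertion follows from $\delbar^2\alpha=0$.
\end{proof}

We now assemble the models. Let $G$ be $GL(n,\C)$ or $U(n)$. Fix countable dense subsets of $G$ and of the unit sphere of $\C^n$. Consider the triples $(v,A,M)$, with $v$ and $A$ in these subsets and $M$ a model. Choose a sequence $(v_k,A_k,M_k)$, $k\geq k_0$, in which every triple occurs infinitely often.

The balls $B_k$ with centre $x_k=4^{-k}v_k$ and radius $4^{-k-1}$ are disjoint. Let $\chi_k\in C^\infty_c(B_k)$ be equal to $1$ near $x_k$. On $B_k$, in the coordinates $A_k(z-x_k)$, put
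$$
J_G=J[\chi_ku_1,\chi_ku_2],
$$
where $(u_1,u_2)$ is the model $M_k$ with parameter $\varepsilon_k>0$. Elsewhere put $J_G=J_0$. We choose $\varepsilon_k$ so that $\|J_G-J_0\|_{C^k(B_k)}\leq2^{-k}$.

Then $J_G$ is smooth and $J_G-J_0$ is flat at $0$. As $k_0\to\infty$, $J_G$ tends to $J_0$ in $C^\infty$ and the support of $J_G-J_0$ shrinks to $0$. The structure $J_G$ is not integrable, and $J_{U(n)}$ is compatible with $\omega_0$.

\begin{prop}\label{taylor}
Let $\alpha$ be a $\delbar$-closed $(p,q)$-form for $J_G$ near $0$. Assume that
\begin{equation}\label{range}
(p,q)=(0,1),\qquad\text{or}\qquad p\geq1\ \text{ and }\ q\leq\min(p,n-2).
\end{equation}
If $G=GL(n,\C)$ or $p\neq q$, then $\alpha$ is flat at $0$. If $G=U(n)$ and $p=q$, then $\alpha-c\,\omega_0^p$ is flat at $0$ for a constant $c$.
\end{prop}

\begin{proof}
The Taylor series $\hat\alpha$ of $\alpha$ at $0$ has type $(p,q)$ and is $\delbar$-closed with respect to $J_0$.

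Fix $A$ and $M$. The expression which vanishes in Lemma \ref{models}, written in the coordinates $Az$, is a constant coefficient operator applied to $\alpha$, and it does not involve $\varepsilon$. For each $v$ in a dense subset of the sphere, it has zeros accumulating at $0$ along the ray through $v$. So it is flat at $0$. By density, $\hat\alpha$ satisfies the identities of Lemma \ref{models} identically, in the coordinates $Az$, for every $A\in G$. For $(p,q)=(0,1)$, identity (b) gives $\hat\alpha=0$.

Now let $p\geq1$, and let $a\in\Lambda^{p,q}$ be a coefficient of $\hat\alpha$. By (a), the form $d\bar z_2\wedge d\bar z_1\wedge\iota_1a$ is killed by every $dz_l$. Since $p-1<n$, it is zero. Permuting $z_2,\dots,z_n$ and using $q+1<n$, we obtain
$$
d\bar z_1\wedge\iota_1a=0
$$
in all the coordinate systems $Az$.

If $G=GL(n,\C)$, this says that $\bar\eta\wedge\iota_va=0$ for all $\eta\in\Lambda^{1,0}$ and $v\in T^{1,0}$ with $\eta(v)=1$. For fixed $v$ these $\bar\eta$ span $\Lambda^{0,1}$. Hence $\iota_va=0$ for all $v$, and $a=0$.

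Let $G=U(n)$. In any unitary coordinates, put $E_j=d\bar z_j\wedge\iota_j$, so that $E_ja=0$. The operator $[E_j^*,E_j]$ multiplies a monomial by its degree in $dz_j$ minus its degree in $d\bar z_j$. Therefore
$$
(p-q)|a|^2=\sum_j\big(|E_ja|^2-|E_j^*a|^2\big)=-\sum_j|E_j^*a|^2 .
$$
If $p>q$, then $a=0$. If $p=q$, then $[E_j^*,E_j]a=0$ for all $j$. So $a$ is fixed by every maximal torus of $U(n)$, hence by $U(n)$, and it is a multiple of $\omega_0^p$. Thus $\hat\alpha=h\,\omega_0^p$ for a formal series $h$. Since $p\leq n-2$, the equation $\delbar\hat\alpha=0$ gives $\delbar h=0$, and (c) gives $\del h=0$.
\end{proof}

Every bidegree other than $(0,0)$ and $(n,n)$ satisfies \eqref{range}, or its Serre dual does. Indeed, by duality we may assume that $p>q$ or that $p=q\leq n/2$. Then $q\leq n-2$, except for the bidegree $(n,n-1)$, which is dual to $(0,1)$.

\begin{proof}[Proof of Theorem \ref{A}]
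Every almost-complex structure is homotopic to one that is integrable on some ball. In a holomorphic chart, replace $J_0$ by $J_{GL(n,\C)}$. For any Hermitian metric, a harmonic form in the range \eqref{range} is flat at the centre by Proposition \ref{taylor}, so it vanishes by (UC). Serre duality shows that the new structure is Hodge-trivial. If we start from a complex structure, we let $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $x_0\in X$, with $\theta(x_0)\neq0$ if $\theta$ is not exact. By Darboux's theorem there is a chart centred at $x_0$ in which $\omega=e^u\omega_0$, where $du=\theta$. Take a compatible structure equal to $J_0$ near $x_0$, and replace $J_0$ by $J_{U(n)}$. Proposition \ref{taylor}, (UC) and Serre duality give the assertions about arbitrary metrics. If $\theta=0$, then $\omega^p$ is harmonic for the metric $\omega$.

Assume that $\theta$ is not exact. Let $0<p\leq n/2$, and suppose that $\alpha\neq0$ is a harmonic $(p,p)$-form for $\omega$. After scaling, $\alpha-\omega_0^p$ is flat at $x_0$. So the Taylor series of $\bar*\alpha$ is that of a non-zero multiple of $e^{(n-2p)u}\omega_0^{n-p}$. Since $\delbar\,\bar*\alpha=0$ and $\delbar u(x_0)\neq0$, we must have $2p=n$.

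On the universal cover, $u$ extends to a primitive of $\theta$. The form $(e^{-u}\omega)^p$ is closed and fixed by $\bar*$, so it solves $\Delta_{\delbar}=0$. By (UC) it equals the lift of $\alpha$. Hence $u$ descends to $X$, a contradiction. The case $p>n/2$ follows by duality.
\end{proof}

\section{$\delbar$-closed forms for generic almost-complex structures}\label{generic}

Put $m=\lfloor n/2\rfloor$. We fix a bidegree $(p,q)\neq(0,0)$ with $q<n/2$, and set
$$
k=n-1-q\geq m .
$$
We shall test the equation $\delbar\alpha=0$ against almost $\delbar$-closed forms of type $(n-p,k)$. The case $n=2m+1$, $k=m$ is called \emph{critical}.

Fix $x\in X$ and put $V=\Lambda^{0,1}_x$. For a complex covector $\eta$ at $x$ write
$$
\zeta_\eta=\eta^{0,1}\in V,\qquad \nu_\eta=\bar\mu(\eta^{1,0})\in\Lambda^2V .
$$
If $\nu\in\Lambda^2V$ and $\nu^m\neq0$, there is a unique $2m$-dimensional subspace $S(\nu)\subseteq V$ with $\nu\in\Lambda^2S(\nu)$. We put
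$$
P(\nu)=\{\gamma\in\Lambda^mS(\nu):\nu\wedge\gamma=0\}.
$$
Such forms $\nu$ make up one $GL(V)$-orbit, so the spaces $P(\nu)$ form an algebraic vector bundle. We say that $\bar\mu_x$ is \emph{spanning} if the spaces $P(\nu_\eta)$, for $\nu_\eta^m\neq0$, span $\Lambda^mV$.

\begin{lemma}\label{span}
The spanning maps form a non-empty Zariski open subset of $\operatorname{Hom}(\Lambda^{1,0}_x,\Lambda^2V)$.
\end{lemma}

\begin{proof}
Openness holds because finitely many $\eta$ suffice to span. For an example, take a basis $e_j$, $j\in\mathbb Z/n$, of $V$. Take a map whose image is spanned by the $n$ ``edges'' $e_j\wedge e_{j+1}$ of a cycle.

Let $I\subset\mathbb Z/n$ have $m$ elements. Choose $m$ disjoint edges $y_1,\dots,y_m$ covering $I$; if $n$ is odd, we omit a vertex outside $I$. As many of these edges have two vertices in $I$ as have none. Match the edges $y_a$ of the first kind with the edges $y_b$ of the second kind. Let $I'$ be the set of vertices of $I$ on the remaining edges. For $\nu=\sum t_jy_j$ with all $t_j\neq0$, we have
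$$
\bigwedge_{(a,b)}(t_ay_a-t_by_b)\wedge\bigwedge_{i\in I'}e_i\ \in\ P(\nu).
$$
Letting the $t_b$ tend to $0$, we see that $\bigwedge_{i\in I}e_i$ lies in the span of the $P(\nu)$.
\end{proof}

When $n$ is odd, we trivialize $\Lambda^{0,n}$ near $x$ and define the polynomials
$$
f(\eta)=\zeta_\eta\wedge\nu_\eta^m,\qquad f^*(\eta)=\overline{f(\bar\eta)} .
$$
A non-zero real covector $\xi$ is \emph{characteristic} if $f(\xi)=0$. It is \emph{regular} if, moreover, the restrictions to $V$ of the differentials of $f$ and $f^*$ at $\xi$ are linearly independent. In that case both restrictions are non-zero, that is,
\begin{equation}\label{reg}
\nu_\xi^m\neq0,\qquad \zeta_\xi\wedge\nu_\xi^{m-1}\wedge\nu_\eta\neq0\quad\text{for some }\eta\in\Lambda^{1,0}_x .
\end{equation}
We say that $J$ is \emph{good at $x$} if $\bar\mu_x$ is spanning and, for odd $n$, there is a regular characteristic covector at $x$. By the implicit function theorem, this is an open condition on the pair $(J,x)$.

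\begin{lemma}\label{good}
If $n\geq4$, or if $n=3$ and there is a characteristic covector at $x$, then $J$ is a limit of structures that are good at $x$.
\end{lemma}

\begin{proof}
By \eqref{change} and Lemma \ref{span}, we only need to produce a regular characteristic covector, for odd $n$, by perturbing $\bar\mu_x$.

Multiplying $\xi^{1,0}$ by $e^{it}$ multiplies $f(\xi)$ by $e^{i(m-1)t}$. The unit sphere is simply connected, so $f$ has a zero on it if $m\geq2$. Thus a characteristic $\xi$ exists in all the cases considered.

Put $\zeta=\zeta_\xi$. The Pfaffian hypersurface $\{\nu:\zeta\wedge\nu^m=0\}$ is irreducible and contains forms with $\nu^m\neq0$. We perturb $\nu_\xi$ to such a form; then $\zeta\wedge\nu_\xi^{m-1}\neq0$ and $df|_V\neq0$. Next we vary $\bar\mu_x$ on a complement of $\xi^{1,0}$. This leaves $df|_V$ unchanged, and changes $df^*|_V$ by an arbitrary small linear form vanishing on $\zeta$. Since $n-1\geq2$, we can make the two independent.
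\end{proof}

Let $J$ be good at $x$, and take real coordinates $y$ centred at $x$. We call a real covector $\xi$ at $x$ \emph{admissible} if:
\begin{itemize}
\item $\nu_\xi^m\neq0$, when $n$ is even;
\item $f(\xi)\neq0$, when $n$ is odd and $k>m$;
\item $\xi$ is regular characteristic and $\Ima(\del_yf\cdot\overline{\del_\xi f})<0$ at $(x,\xi)$, in the critical case.
\end{itemize}
The last inequality is H\"ormander's bracket condition. Admissibility is preserved by positive scaling. We put
$$
K_\xi=\{\gamma\in\Lambda^kV:\ \zeta_\xi\wedge\gamma=0,\ \nu_\xi\wedge\gamma=0\}.
$$

\begin{lemma}\label{polar}
Let $J$ be good at $x$. After an arbitrarily small perturbation of $J$, the spaces $K_\xi$, with $\xi$ admissible, span $\Lambda^kV$.
\end{lemma}

\begin{proof}
We first make sure that admissible covectors exist. This is clear except in the critical case. There, let $\xi$ be regular characteristic and use \eqref{change} with $h=z_l$. This does not change $f$ at $x$. By \eqref{reg}, it changes $\del_yf$ at $(x,\xi)$ by $c\,dz_l$, with $c\in\C$ small and arbitrary. Also $dz_l\cdot\overline{\del_\xi f}=\overline{d\bar z_l\wedge\nu_\xi^m}\neq0$ for some $l$. So we may assume that $\Ima(\del_yf\cdot\overline{\del_\xi f})\neq0$. This quantity is odd in $\xi$, so one of $\pm\xi$ is admissible.

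Now let $\sigma\in\Lambda^{n-k}V$ satisfy $\sigma\wedge K_\xi=0$ for all admissible $\xi$. We must show that $\sigma=0$. It is enough to prove that
\begin{equation}\label{goal}
\sigma\wedge P(\nu_\eta)=0\quad\text{for all $\eta$ in a non-empty open subset of }\Lambda^{1,0}_x .
\end{equation}
Indeed, \eqref{goal} then holds whenever $\nu_\eta^m\neq0$, by analytic continuation. Hence $\sigma\wedge\Lambda^mV=0$, and $\sigma=0$ because $k\geq m$.

If $n$ is odd and $k>m$, then $K_\xi\supseteq\zeta_\xi\wedge P(\nu_\xi)\wedge\Lambda^{k-m-1}V$. So $\sigma\wedge\zeta_\eta\wedge P(\nu_\eta)=0$ on an open set of real covectors, and hence for complex ones. For these, $\zeta_\eta$ and $\nu_\eta$ vary independently. Since $\sigma\wedge P(\nu_\eta)$ has degree less than $n$, we get \eqref{goal}.

In the other cases, for $0\neq\zeta\in S(\nu)$ let $P(\nu,\zeta)$ be the span of the lines $\Lambda^m\ell$, where $\ell\subset S(\nu)$ is Lagrangian and contains $\zeta$. The pairs $(\nu,\zeta)$ form one $GL(V)$-orbit, so these spaces also form a holomorphic bundle. For admissible $\xi$ we have $K_\xi\supseteq P(\nu_\xi,\zeta_\xi)\wedge\Lambda^{k-m}V$, and therefore
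\begin{equation}\label{lag}
\sigma\wedge P(\nu_\xi,\zeta_\xi)=0 .
\end{equation}
If $n$ is even, \eqref{lag} extends to complex covectors as before, and \eqref{goal} follows.

In the critical case, let $Z=\{f=f^*=0\}$ near an admissible covector. This is a complex manifold. Its real points are admissible and form a totally real submanifold of maximal dimension. So \eqref{lag} holds on $Z$. By regularity, the projection $Z\to\Lambda^{1,0}_x$ is a submersion. By conjugation, so is the projection $Z\to V$.

If $m=1$, then $P(\nu,\zeta)=\C\zeta$, so $\sigma\wedge V=0$ and we are done. Let $m\geq2$. The fibre of $Z$ over $\eta\in\Lambda^{1,0}_x$ is an open piece $Y$ of a conical hypersurface in the symplectic space $S=S(\nu_\eta)$. We cannot have $T_\zeta Y=\zeta^\perp$ for all $\zeta\in Y$. Otherwise the contact structure of $\mathbb P(S)$ would have an integral manifold of dimension $2m-2>m-1$. So some Lagrangian subspace meets $Y$ transversally at a point, and all nearby Lagrangian subspaces meet $Y$. By \eqref{lag}, $\sigma\wedge\Lambda^m\ell=0$ on an open subset of the Lagrangian Grassmannian, and hence on all of it. This proves \eqref{goal}.
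\end{proof}

We now construct the test forms.

\begin{prop}\label{packet}
Let $\xi$ be admissible and let $\kappa\in\Lambda^{n-p,0}_x\wedge K_\xi$. There are a smooth function $\Phi=\xi\cdot y+O(|y|^2)$, with $\Ima\Phi\geq c|y|^2$ for some $c>0$, and forms $\psi_0,\psi_1,\dots$ of type $(n-p,k)$, supported in any given neighbourhood of $x$, with the following properties. One has $\psi_0(x)=\kappa$, and for every $N$ the form
$$
\Psi_\lambda=e^{i\lambda\Phi}\sum_{j=0}^N(i\lambda)^{-j}\psi_j
$$
satisfies $\sup|\delbar\Psi_\lambda|=O(\lambda^{-N})$ as $\lambda\to+\infty$.
\end{prop}

\begin{proof}
Put $\zeta=\delbar\Phi$ and $\nu=\bar\mu\del\Phi=-\delbar\zeta$. It is enough to solve
\begin{equation}\label{wkb}
\zeta\wedge\psi_0=0,\qquad \zeta\wedge\psi_{j+1}=-\delbar\psi_j
\end{equation}
in formal power series at $x$. Indeed, we then apply Borel's lemma and cut off. A flat error multiplied by $e^{-c\lambda|y|^2}$ decays faster than any power of $\lambda$.

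Let $\mathcal F^j$ be the module of formal $(n-p,j)$-forms divisible by $\zeta$. Since $\zeta(x)\neq0$, these are the forms killed by $\zeta\wedge$. Thus $\psi_{j+1}$ exists if and only if $\zeta\wedge\delbar\psi_j=0$, and it is determined up to $\mathcal F^k$. For $\psi\in\mathcal F^k$ we have
$$
\zeta\wedge\delbar\psi=-\nu\wedge\psi=:L\psi ,
$$
so $L\colon\mathcal F^k\to\mathcal F^{k+2}$ is linear over functions. Up to sign and a factor $\Lambda^{n-p,0}_x$, its value at $x$ is
$$
\nu_\xi\wedge\colon\ \Lambda^{k-1}(V/\zeta_\xi)\longrightarrow\Lambda^{k+1}(V/\zeta_\xi).
$$

\emph{The non-critical cases.} Take $\Phi=\xi\cdot y+i|y|^2$. If $n$ is even, $\nu_\xi$ has rank $2m-2$ modulo $\zeta_\xi$, and $k\geq m$. If $n$ is odd, it has rank $2m$, and $k\geq m+1$. In both cases $L$ is surjective at $x$ by the Lefschetz decomposition. So $L$ is surjective, and $\kappa$ extends to some $\psi_0\in\ker L$. At each later step we add an element of $\mathcal F^k$ to $\psi_{j+1}$ so that $\zeta\wedge\delbar\psi_{j+1}=0$.

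\emph{The critical case.} We choose $\Phi$ to be a formal solution of $f(y,d\Phi)=0$ whose Hessian $H$ has positive definite imaginary part, as in \cite[Lemmas 6.1.3, 6.1.4]{Hor}. To first order the equation reads $H\del_\xi f=-\del_yf$. This has a symmetric solution with $\Ima H>0$ by the bracket condition. The higher terms are then found recursively, because $\del_\xi f\neq0$.

Now $\zeta\wedge\nu^m=0$ identically, while $\zeta\wedge\nu^{m-1}\neq0$ at $x$. So there is a formal splitting $\Lambda^{0,1}/\zeta=W\oplus\langle e,e'\rangle$, with $W$ of rank $2m-2$, in which $\nu$ is a non-degenerate element of $\Lambda^2W$. By the Lefschetz decomposition, $\ker L$ and $\operatorname{coker}L$ are free of the same rank. Up to the factor $\Lambda^{n-p,0}\wedge\zeta$, they are
$$
\ker\big(\nu\wedge|_{\Lambda^{m-1}W}\big)\qquad\text{and}\qquad
\big(\Lambda^{m-1}W/\nu\wedge\Lambda^{m-3}W\big)\wedge e\wedge e' .
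$$
For $\psi=\zeta\wedge w\in\ker L$, write $\delbar\psi=-\zeta\wedge\psi'$, and put
$$
T\psi=[\zeta\wedge\delbar\psi']\in\operatorname{coker}L .
$$
This does not depend on the choice of $\psi'$. For a function $h$ we may take $(h\psi)'=h\psi'+\delbar h\wedge w$, and we find
$$
T(h\psi)=hT\psi-[\,\delbar h\wedge\nu\wedge w+\bar\mu\del h\wedge\psi\,].
$$
So $T$ is a first order operator. Its symbol on $\eta\in\Lambda^{1,0}_x$ is $\psi\mapsto-[\nu_\eta\wedge\psi]$. For $\eta$ as in \eqref{reg}, the coefficient of $e\wedge e'$ in $\nu_\eta$ is non-zero, and this symbol is invertible. Hence the symbol is also invertible on some real covector. Solving the formal Cauchy problem, we see that $T$ is surjective and that there is $\psi_0\in\ker T$ with $\psi_0(x)=\kappa$.

Suppose that $\psi_0,\dots,\psi_j$ satisfy \eqref{wkb} and $\zeta\wedge\delbar\psi_j=0$, and choose any $\psi_{j+1}$ satisfying \eqref{wkb}. For $\psi\in\ker L$, adding $(\psi,\psi')$ to $(\psi_j,\psi_{j+1})$ preserves these equations. It changes the class of $\zeta\wedge\delbar\psi_{j+1}$ in $\operatorname{coker}L$ by $T\psi$. So we can make this class vanish; for $j=0$ it vanishes already. Adding an element of $\mathcal F^k$ to $\psi_{j+1}$ then gives $\zeta\wedge\delbar\psi_{j+1}=0$. This completes the induction.
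\end{proof}

Fix an auxiliary Riemannian metric. For a large integer $R$, let $\mathcal E(x,p,q,R)$ be the set of $J\in\mathcal J$ admitting a $(p,q)$-form $\alpha$ on the closed ball of centre $x$ and radius $1/R$ such that
$$
\delbar\alpha=0,\qquad \|\alpha\|_{C^{1,1}}\leq R,\qquad |\alpha(x)|\geq1/R .
$$
By the Arzel\`a--Ascoli theorem, this set is closed.

\begin{prop}\label{nowhere}
No interior point of $\mathcal E(x,p,q,R)$ is good at $x$.
\end{prop}

\begin{proof}
Suppose that $J$ is such a point. We may assume that it satisfies the conclusion of Lemma \ref{polar}.

\emph{Step 1.} Consider triples $(\xi,\kappa,\tau)$, with $\xi,\kappa$ as in Proposition \ref{packet} and $\tau\in\operatorname{Hom}(\Lambda^{1,0}_x,V)$. Each defines a linear map on $\Lambda^{p,q}_x$ by
$$
F(a)=\tau a\wedge\xi^{1,0}\wedge\kappa\quad(p\geq1),\qquad
F(a)=\bar\tau a\wedge\bar\mu\kappa\quad(p=0).
$$
We claim that an element $a$ killed by all these maps is zero.

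Let $p\geq1$. Take $\tau=\bar\eta\wedge\iota_v$ and $\kappa=\beta\wedge\gamma$, with $\beta\in\Lambda^{n-p,0}_x$ and $\gamma\in K_\xi$. Identify $\bar\eta\wedge a\wedge\gamma\in\Lambda^{p,n}_x$ with a $(p,0)$-form $a'$. As $\beta$ is arbitrary, $\xi^{1,0}\wedge\iota_va'=0$ for all $v\in T^{1,0}_x$. Contracting with $v$ gives $\xi(v)\iota_va'=0$, so $a'=0$. The elements $\bar\eta$ and $\gamma$ span $V$ and $\Lambda^kV$, and hence $a=0$.

Let $p=0$, so that $1\leq q\leq m$. Take $\bar\tau=\eta\wedge\iota_{\bar v}$. For reasons of type, $\bar\tau a\wedge\kappa=0$. Applying $\bar\mu$ gives
$$
F(a)=\pm\,\nu_\eta\wedge\iota_{\bar v}a\wedge\kappa .
$$
By Lemma \ref{polar}, $\nu_\eta\wedge\iota_{\bar v}a=0$. If $\nu_\eta^m\neq0$, then $\nu_\eta\wedge$ is injective in degree $q-1\leq m-1$. So $\iota_{\bar v}a=0$ for all $v$, and $a=0$. This proves the claim.

Choose finitely many triples $(\xi_j,\kappa_j,\tau_j)$ whose maps $F_j$ have no common kernel. By rescaling, we may assume that the $\xi_j$ have distinct lengths. Let $\Phi_j$ and $\Psi_{j,\lambda}$ be given by Proposition \ref{packet}, with supports in the ball of radius $1/R$. Extend each $\tau_j$ to a smooth section supported near $x$.

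\emph{Step 2.} Let $J_\lambda$ be the structure corresponding to
$$
\tau=\varepsilon\sum_je^{\mp i\lambda\Rea\Phi_j}\tau_j,\qquad \varepsilon=\lambda^{-M},
$$
with the upper sign if $p\geq1$ and the lower sign if $p=0$. Since $\|\tau\|_{C^s}=O(\lambda^{s-M})$, we can fix $M\geq3$ so that $J_\lambda\in\mathcal E(x,p,q,R)$ for all large $\lambda$. We take $N>M+n$ in Proposition \ref{packet}.

Write the corresponding $\delbar$-closed form of $J_\lambda$ as $\rho\alpha_\lambda$, where $\alpha_\lambda$ has type $(p,q)$ for $J$. The $\alpha_\lambda$ are bounded in $C^{1,1}$. Along a sequence $\lambda\to\infty$ they converge in $C^1$ to a form $\alpha$ with $\alpha(x)\neq0$.

Fix $l$ and put $\Psi=\Psi_{l,\lambda}$. The form $\rho\Psi$ has type $(n-p,k)$ for $J_\lambda$. So $d(\rho\alpha_\lambda)\wedge\rho\Psi=0$, and by Stokes' theorem
$$
\int\rho\alpha_\lambda\wedge d(\rho\Psi)=0 .
$$
We expand this identity in powers of $\tau$. The constant term is $\int\alpha_\lambda\wedge\delbar\Psi=O(\lambda^{-N})$. We have $|\Psi|+\lambda^{-1}|\nabla\Psi|\leq Ce^{-c\lambda|y|^2}$, so the terms of order at least two are $O(\varepsilon^2\lambda^{1-n})$. Integrating by parts in the linear term, we get
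\begin{equation}\label{linear}
\int\tau\alpha_\lambda\wedge\del\Psi+\int\bar\tau\alpha_\lambda\wedge\bar\mu\Psi
\pm\int d\alpha_\lambda\wedge(\tau+\bar\tau)\Psi=o(\varepsilon\lambda^{-n}).
\end{equation}

\emph{Step 3.} Let $b_\lambda\to b$ be uniformly convergent continuous functions supported near $x$, and let $\Theta$ be a smooth real function. Substituting $y=\lambda^{-1/2}y'$, and using dominated convergence and the Riemann--Lebesgue lemma, we find
\begin{equation}\label{limit}
\lambda^n\int e^{i\lambda(\Phi_l-\Theta)}b_\lambda\,dy\longrightarrow
\begin{cases}c_l\,b(x)&\text{if }\Theta=\Rea\Phi_l,\\ 0&\text{if }d\Theta(x)\neq\xi_l,\end{cases}
\end{equation}
with $c_l>0$.

If $p\geq1$, divide \eqref{linear} by $\varepsilon\lambda^{1-n}$. The last two integrals then tend to $0$. In the first one, $\del\Psi=i\lambda e^{i\lambda\Phi_l}(\del\Phi_l\wedge\psi_0+O(\lambda^{-1}))$. By \eqref{limit} only the summand $j=l$ of $\tau$ contributes, and we obtain $F_l(\alpha(x))=0$.

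If $p=0$, then $\tau\alpha_\lambda=0$ and $\bar\tau\Psi=0$ for reasons of type. Divide \eqref{linear} by $\varepsilon\lambda^{-n}$. The integral of $d\alpha_\lambda\wedge\tau\Psi$ contributes nothing in the limit, by \eqref{limit} and since $\xi_l+\xi_j\neq0$. The second integral gives $F_l(\alpha(x))=0$ again.

As $l$ is arbitrary, $\alpha(x)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $D\subset X$ be countable and dense. Let $\mathcal M$ be the union of the boundaries of the closed sets $\mathcal E(x,p,q,R)$, over all $x\in D$, all $R$ and all $(p,q)\neq(0,0)$ with $q<n/2$. This is a meagre subset of the Baire space $\mathcal J$. Suppose that $J\notin\mathcal M$ is good at $x\in D$. By Proposition \ref{nowhere}, every smooth $\delbar$-closed form of one of these bidegrees, defined near $x$, vanishes at $x$.

If $n\geq4$, then by Lemma \ref{good} the structures that are good at all points of $D$ form a residual set. For those outside $\mathcal M$, such forms vanish on $D$, and hence identically. Serre duality gives the remaining assertions of (1).

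Let $n=3$, and let $\mathcal G$ be the set of structures that are good at some point. It is open in $\mathcal J$. By Lemma \ref{good} it is a dense subset of the closed set of non-definite structures. If $J\in\mathcal G\setminus\mathcal M$, then $J$ is good on a non-empty open set $U$. So $\delbar$-closed forms of bidegree $(p,q)\neq(0,0)$ with $q\leq1$ vanish on $U$. By (UC) and Serre duality, $J$ is Hodge-trivial.
\end{proof}

\begin{rem}\label{sharp}
If $q\geq n/2$, then every $J$ has non-zero $\delbar$-closed $(p,q)$-forms with compact support. This is a general fact about underdetermined operators, cf.\ \cite[\S2.3.8]{G}. Indeed, $\operatorname{rank}\Lambda^{p,q}>\operatorname{rank}\Lambda^{p,q+1}$. Consider an operator $Q$ of order $r$ from functions to $(p,q)$-forms. The transposed equation $Q^t\circ\delbar^{\,t}=0$ is a linear algebraic system for the coefficients of $Q^t$. For large $r$ it has more unknowns than equations. So it has a non-zero smooth solution on an open set where its rank is constant, and there $\delbar\circ Q=0$.
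\end{rem}

\section{Examples}\label{examples}

\begin{ex}
A generic almost-complex structure on $\mathbb{CP}^3$ in the standard homotopy class is Hodge-trivial, by Theorem \ref{B}. In particular $h^{1,1}_{\delbar}=0$ for all its Hermitian metrics. On any compact $6$-manifold, Theorem \ref{B} applies to the structures whose Nijenhuis tensor degenerates somewhere.
\end{ex}

\begin{ex}
For a Hodge-trivial structure, $\sum_q(-1)^qh^{0,q}_{\delbar}=1$ for every metric. By Theorem \ref{A}, the quintic threefold, whose Todd genus is $0$, has arbitrarily small almost-complex deformations for which no Hermitian metric satisfies the Riemann--Roch formula. Taking the maximum of $h^{p,q}_{\delbar}$ over all metrics does not restore the formula either.
\end{ex}

\begin{ex}
Let $X=\C^n/\mathbb Z^{2n}$, $n\geq3$, with its flat K\"ahler form. Inserting $J_{U(n)}$ in a small ball gives almost-K\"ahler structures arbitrarily $C^\infty$-close to the flat one. By the proof of Theorem \ref{C}, their Hodge numbers are $h^{p,q}_{\delbar}=\delta_{pq}$, instead of $\binom np\binom nq$. No change of Hermitian metric increases any of these numbers. By \cite{TT}, nothing of this kind can happen on the $4$-torus, where $h^{1,1}_{\delbar}\geq3$ for every almost-Hermitian structure.
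\end{ex}

\end{document}
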